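# Stability and the least damped scalar mode of a non-linear magnetic-charged black hole surrounded by quintessence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least damped quasinormal mode of a massless scalar field on the Hayward black hole surrounded by weak quintessence. The result covers all multipoles, all frequencies and every state parameter $-1<\omega_q<-1/3$. The mode is purely imaginary. It is a monopole for $\omega_q\ge-2/3$ and a dipole for $\omega_q<-2/3$. In the weak-quintessence limit, its damping rate in units of the cosmological surface gravity lies in $(1,3/2]$ and equals $3/2$ only at $\omega_q=-2/3$. There the rate is $\frac34c-\frac{15}{16}Mc^2+o(Mc^2)$. The rate increases with the quintessence parameter $c$. It increases with the magnetic charge for $\omega_q\ge-2/3$ and decreases with it otherwise. We also show that no value of $c$ produces a growing mode.

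## I. Introduction

A perturbed black hole relaxes through its quasinormal modes (QNMs) [1]. The smallest damping rate among the non-constant modes is the spectral gap, and it sets the relaxation time. When there is a cosmological horizon, the gap need not come from the oscillating modes that the WKB method finds.

Nam [2] combined the Hayward metric [3] with Kiselev's quintessence term [4]. Chakrabarty, Abdujabbarov and Bambi [5] computed scalar WKB frequencies on this background. They found that the damping decreases with the magnetic charge $Q$ and with the quintessence parameter $c$, and they reported an instability at large $c$. Oscillating modes of this and related metrics were later computed for other spins [6].

Less is known about non-oscillating modes. Exponential tails were seen numerically at $\omega_q=-2/3$ [7]. For that state parameter and zero mass, Cuadros-Melgar, Fontana and de Oliveira [8] found the exact frequencies $-\frac{ic}{2}(N-1/N)$, with $N=\ell+1,\ell+2,\dots$. Konoplya *et al.* [9] obtained the same spectrum in Weyl gravity. They noted that its monopole and dipole frequencies coincide, and found numerically that black hole modes approach it.

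Proofs are available for a cosmological constant, $\omega_q=-1$. Hintz and Xie [10] showed that the modes of a small black hole converge to the explicit de Sitter modes, and Hintz [11] made this uniform in frequency and multipole. For quintessence, the zero-mass spacetime is singular at its centre and its spectrum is in general not explicit. To our knowledge, its least damped mode has not been identified for any $\omega_q\neq-2/3$.

Here we find the gap for the whole quintessence range at small $c$, together with its dependence on $Q$ and $c$. The main new step is a positivity property of the zero-mass problem, which orders the monopole and the dipole without solving for them. The outcome resembles the level-ordering theorem for Schrödinger operators [12]. We borrow the two-scale limit from [10,11], the use of derivatives along outgoing light rays from [13], and complex scaling from [14].

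Section II describes the background. Section III proves mode stability and states the main theorem. Section IV treats the zero-mass problem, Sect. V restores the black hole, and Sect. VI summarizes. We use geometrized units and signature $(-,+,+,+)$.

## II. Non-linear magnetic-charged black hole surrounded by quintessence

The metric is $ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2$, with

$$f=1-\frac{2Mr^2}{r^3+Q^3}-c\,r^p,\qquad p=-3\omega_q-1\in(0,2).\tag{1}$$

Thus $\omega_q=-2/3$ corresponds to $p=1$. The event and cosmological horizons are $r_h<r_c$, with surface gravities $\kappa_h$ and $\kappa_c$. The dimensionless parameters are

$$\varepsilon=Mc^{1/p},\qquad q=Q/M .$$

Except in the Theorem and in Sect. VI, lengths are measured in units of $c^{-1/p}$.

At large distances, $f\to1-r^p$ as $\varepsilon\to0$. At short distances we put $\varrho=r/\varepsilon$, so that

$$f=F(\varrho)-\varepsilon^p\varrho^p,\qquad F=1-\frac{2\varrho^2}{\varrho^3+q^3}.$$

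For $0\le q<2^{5/3}/3$ the Hayward function $F$ has a simple largest zero $\varrho_H$. As $\varepsilon\to0$ we then have $r_h/\varepsilon\to\varrho_H$, $r_c\to1$, $\kappa_h\asymp1/\varepsilon$ and $\kappa_c\to p/2$. Between the horizons,

$$f\asymp(1-r_h/r)(r_c-r),\qquad f<1,\qquad |rf'|\lesssim1 .\tag{2}$$

The constants in $\lesssim$ and $\asymp$ may depend on $p$ and $q$, and on $\ell$ when $\ell$ is fixed. They never depend on $\varepsilon$.

## III. Massless scalar perturbation

Write $\Phi=e^{-kt}R(r)Y_{\ell m}$ with $k=i\omega=\gamma+i\alpha$, so that $\gamma$ is the damping rate. Let $L=\ell(\ell+1)$ and $dx=dr/f$. The Klein–Gordon equation becomes

$$(r^2R_x)_x=(k^2r^2+Lf)R .\tag{3}$$

For $\psi=rR$ it reads

$$\psi_{xx}=(k^2+V)\psi,\qquad V=\frac{f\,(L+rf')}{r^2}.\tag{4}$$

A QNM is a nonzero solution such that $u=e^{kx}R$ is smooth at $r_h$ and $v=e^{-kx}rR$ is smooth at $r_c$. These functions obey

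$$(r^2fu')'-2kr(ru)'-Lu=0,\tag{5}$$

$$\mathcal L_kv:=(fv')'+2kv'-\frac{L+rf'}{r^2}\,v=0 .\tag{6}$$

The spectrum is invariant under $k\to\bar k$.

The monopole potential is negative near $r_c$. The standard energy identity shows that this causes no instability.

**Proposition.** For all parameters giving a static region between two non-degenerate horizons, the only QNM with $\gamma\le0$ is the constant.

*Proof.* By (3), $J=\mathrm{Re}(\bar k\bar R\,r^2R_x)$ satisfies

$$J_x=\gamma\left[r^2|R_x|^2+(|k|^2r^2+Lf)|R|^2\right].$$

If $\gamma<0$, then $J$ vanishes at both horizons, so $R=0$. If $\gamma=0$ and $k\ne0$, then $J$ is constant, with limits $|k|^2|v(r_c)|^2$ and $-|k|^2r_h^2|u(r_h)|^2$. Both must vanish, and again $R=0$. If $k=0$, multiplying (3) by $\bar R$ gives $\int(r^2|R_x|^2+Lf|R|^2)\,dx=0$. ∎

The instability reported in [5] is therefore not a growing mode of the wave equation. Our main result identifies the slowest decay.

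**Theorem.** Fix $-1<\omega_q<-1/3$ and $0\le q<2^{5/3}/3$. There are numbers $\Gamma=\Gamma(p)$, $\eta>0$ and $\varepsilon_0>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$.

**(a)** Among all multipoles, the non-constant QNMs with $\gamma\le(\Gamma+\eta)c^{1/p}$ are exactly:

- one monopole frequency, if $\omega_q>-2/3$;
- one dipole frequency, if $\omega_q<-2/3$;
- one of each, if $\omega_q=-2/3$.

These frequencies are simple and purely imaginary, with $\gamma=\Gamma c^{1/p}\,(1+O(\varepsilon))$.

**(b)** $p/2<\Gamma\le3p/4$, with equality only for $\omega_q=-2/3$.

**(c)** For $\omega_q=-2/3$ the monopole is the slower mode:

$$\gamma_{\ell=0}=\tfrac34c-\tfrac{15}{16}Mc^2+o(Mc^2),\qquad \gamma_{\ell=1}=\tfrac34c+\tfrac5{16}Mc^2+o(Mc^2).$$

**(d)** The gap increases strictly with $c$ at fixed $M$ and $Q$. For $Q>0$, it increases strictly with $Q$ if $\omega_q\ge-2/3$ and decreases strictly if $\omega_q<-2/3$.

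## IV. Quasi-normal modes at zero mass

In this section $f=1-r^p$ on $0<r\le1$. We take $x=0$ at $r=0$, so $f\asymp e^{-px}$.

Near $r=0$, Eq. (3) is an integrable perturbation of Euler's equation in the variable $\ln r$. Its solutions behave as $r^\ell$ or $r^{-\ell-1}$, and we call the first kind regular. For a regular solution, $v^{(j)}=O(r^{\ell+1-j})$ for $j\le2$, and (6) shows that $v''$ has a finite limit at $r=0$. A mode is a regular solution with $v$ smooth at $r=1$.

The exponents at $r=1$ are $0$ and $2k/p$. For $\gamma<p$, the $C^2$ solutions therefore form a one-dimensional space and are analytic. This remains true at $k=p/2$, where the second solution contains $(1-r)\ln(1-r)$ because $L\neq p$.

### A. Monopole and dipole

For $\ell=0,1$ define $g=v''+2\ell v'/r$. For regular $v$,

$$v'-\frac vr=\frac1r\int_0^rsg\,ds\quad(\ell=0),\qquad v=\int_0^r\Big(s-\frac{s^2}r\Big)g\,ds\quad(\ell=1).\tag{7}$$

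Differentiating (6) gives

$$r^{-2\ell}(r^{2\ell}\mathcal L_kv)'=fg'+2(f'+k)g+K_\ell g=:\mathcal M_kg,\tag{8}$$

where

$$K_0g=p(2-p)r^{p-2}\Big(v'-\frac vr\Big),\qquad K_1g=r^{p-2}\Big[(4p-p^2-2)v'+p^2\frac vr\Big].$$

By (7), both terms take the form

$$K_\ell g=r^{p-1}\int_0^1\xi\,a_\ell(\xi)\,g(\xi r)\,d\xi,\qquad a_0=p(2-p),\quad a_1=p^2-2(1-p)^2\xi .\tag{9}$$

The two kernels coincide at $p=1$, which explains the degeneracy noted in [9].

For $\gamma<p$ define

$$(S_kh)(x)=\int_0^\infty\frac{f(x+\tau)^2}{f(x)^2}\,e^{2k\tau}h(x+\tau)\,d\tau,\qquad T_k=S_kK_\ell ,$$

with all functions regarded as functions of $x$. Integrating $(f^2e^{2kx}g)_x$ from $x$ to infinity gives

$$g-T_kg=-S_k\mathcal M_kg .\tag{10}$$

A non-constant mode thus yields a nonzero $g\in C[0,1]$ with $g=T_kg$.

Conversely, let $g$ be such a function and let $k\ne0$. For $\ell=1$, define $v$ by (7). For $\ell=0$, take $v''=g$, $v(0)=0$ and $v'(0)=-g(0)/2k$. In both cases $r^{2\ell}\mathcal L_kv$ is constant and vanishes at $r=0$. Since $v$ is $C^2$ at $r=1$, it is a mode.

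**Lemma 1.** Let $\ell=0$, or let $\ell=1$ and $p\ge1$. There is a real mode $k=\Gamma_\ell\in(0,p)$ with $g>0$ on $[0,1]$. No other non-constant mode of this multipole has $\gamma\le\Gamma_\ell$.

*Proof.* In these cases $a_\ell>0$. So for real $\gamma<p$, the operator $T_\gamma$ maps every nonzero $g\ge0$ to a strictly positive function.

It is also compact on $C[0,1]$. For $\|g\|\le1$, the function $K_\ell g$ is $O(r^{p-1})$ and uniformly Lipschitz near $r=1$. Hence $(T_\gamma g)'=O(1+r^{p-1})$ away from $r=1$, while $T_\gamma g$ tends uniformly to $K_\ell g(1)/(2p-2\gamma)$ at $r=1$. The image of the unit ball is therefore equicontinuous.

By the Krein–Rutman theorem [15], the spectral radius of a compact, strictly positive operator is an eigenvalue with a strictly positive eigenfunction. Here the radius is continuous and strictly increasing in $\gamma$. It diverges as $\gamma\to p$, since $T_\gamma1\gtrsim1/(p-\gamma)$. Moreover,

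$$\mathcal M_\gamma1=2\gamma-\tfrac12p(p+2)r^{p-1}\quad(\ell=0),\qquad \mathcal M_\gamma1=2\gamma-\tfrac16(p+2)^2r^{p-1}\quad(\ell=1).\tag{11}$$

By (10), $T_01<1$. The radius thus equals $1$ at exactly one point $\Gamma_\ell\in(0,p)$. Call the eigenfunction $g_*$.

Suppose that $g=T_kg$ with $g\neq0$, $\gamma\le\Gamma_\ell$ and $k\ne\Gamma_\ell$. Let $C$ be the least constant with $|g|\le Cg_*$. Then

$$|g|\le T_\gamma|g|\le C\,T_{\Gamma_\ell}g_*=Cg_* .$$

Equality at any point would require $\gamma=\Gamma_\ell$, a constant phase of $g$, and $\alpha=0$. So the inequality is strict on all of $[0,1]$, which contradicts the choice of $C$. ∎

Define $\Gamma=\Gamma_0$ for $p\le1$ and $\Gamma=\Gamma_1$ for $p\ge1$. At $p=1$, Eq. (11) gives $g=1$ and $\Gamma_0=\Gamma_1=3/4$.

**Lemma 2.** We have $p/2<\Gamma\le3p/4$, with equality only at $p=1$. If $p>1$, then $\Gamma_1<\Gamma_0$. If $0.39\le p<1$, no dipole mode has $\gamma\le\Gamma_0$.

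*Proof. Ordering.* For $p>1$ we have $a_1\ge p^2-2(p-1)^2>a_0$. The dipole operator then has the larger spectral radius, so $\Gamma_1<\Gamma_0$.

For $p<1$ with $(1-p)^2<p$, which includes $0.39\le p<1$, we have $|a_1|<a_0$. The comparison in Lemma 1, made with the monopole eigenfunction, then excludes dipole modes with $\gamma\le\Gamma_0$.

*Lower bound.* For $p\le1$ and $\gamma=p(p+2)/4$, Eq. (11) gives $\mathcal M_\gamma1\le0$. Hence $T_\gamma1\le1$ and $\Gamma_0\ge p(p+2)/4>p/2$.

For $\ell=1$, Eq. (7) gives $v,v'>0$. Equation (6) at $r=1$ reads $(2\Gamma_1-p)v'=(2-p)v$, so $\Gamma_1>p/2$.

*Upper bound.* Let $\nu=r^2f^{-1/2}$ and $a=\min a_\ell$. The transpose of $K_\ell$ satisfies

$$K_\ell^*\nu\ge a\,r\int_r^1s^{p-1}f^{-1/2}ds=\frac{2a}{p}\,rf^{1/2}.$$

Integrate $\nu\,\mathcal M_\Gamma g_*=0$ by parts. The boundary terms vanish because $f\nu=0$ at both ends. We obtain

$$0\ge\int_0^1\nu g_*\Big[2\Gamma-\frac{3p}2+\frac Er\Big]dr,\qquad E=\frac{3p}2(r-r^p)+2\Big(\frac ap-1\Big)(1-r^p).$$

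For $\ell=0$ and $p<1$, the function $E$ is convex, with $E(1)=0$ and $E'(1)=-p(1-p)/2<0$. So $E>0$ on $(0,1)$.

For $\ell=1$ and $p>1$, we have $a/p-1=(p-1)(2-p)/p>0$, and both terms of $E$ are positive. In either case $\Gamma<3p/4$. ∎

### B. The remaining multipoles

**Lemma 3.** No mode has $\gamma\le3p/4$ if $\ell\ge2$, or if $\ell=1$ and $p\le0.39$.

*Proof.* Put $z=1/r$ and $h=z^2-z^{2-p}$. Equation (6) becomes $(hv_z)_z-2kv_z-(L-pz^{-p})v=0$. Differentiating it gives

$$hv_{zzz}+2(h_z-k)v_{zz}-Av_z-p^2z^{-p-1}v=0,\qquad A=L-2+(p^2-4p+2)z^{-p}.$$

Multiply by $2z^3\bar v_{zz}$, take the real part and integrate over $z\ge1$. Nothing comes from infinity, since $\partial_z^jv=O(z^{-\ell-1-j})$ for $j\le2$. With $A_1=A(1)=L+p^2-4p$ and $B=(1-p)(p^2-8p+6)$, the result is

$$\begin{aligned}&\int z^3\big[3z-3(1-p)z^{1-p}-4\gamma\big]|v_{zz}|^2+A_1|v_z(1)|^2+\int\big[3(L-2)z^2+Bz^{2-p}\big]|v_z|^2\\&\qquad=-2p^2\,\mathrm{Re}(v\bar v_z)(1)-2p^2(2-p)\int z^{1-p}\,\mathrm{Re}(v\bar v_z).\end{aligned}\tag{12}$$

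The first bracket is increasing in $z$ and equals $3p-4\gamma\ge0$ at $z=1$.

Let $I_\mu=\int z^{2-\mu}|v_z|^2$, where $0\le\mu\le p$ and $\mu<1$. Since $v$ vanishes at infinity, the Cauchy–Schwarz and Hardy inequalities give

$$|v(1)|^2\le\frac{I_\mu}{1-\mu},\qquad\int z^{-\mu}|v|^2\le\frac{4I_\mu}{(1-\mu)^2}.$$

The right side of (12) is then at most $A_1|v_z(1)|^2+DI_\mu$, where

$$D=\frac{p^4/A_1+4p^2(2-p)}{1-\mu}.$$

For $\ell\ge2$ take $\mu=0$. Then $A_1\ge2$ and $D\le p^4/2+4p^2(2-p)\le8$. Since $B>-1$, we get $11I_0\le8I_0$.

For $\ell=1$ and $p\le0.39$ take $\mu=p$. Then $A_1>0.59$, $D<1.7$ and $B>1.8$, so $1.8I_p\le1.7I_p$.

In both cases $v=0$. ∎

Lemmas 1–3 show that the only zero-mass modes with $\gamma\le\Gamma$ are the constant and $k=\Gamma$. The latter occurs in the multipoles listed in part (a) of the Theorem.

## V. Quasi-normal modes of the black hole

### A. Bounded frequencies and multipoles

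Let $R_-$ be the solution that is ingoing at $r_h$. Let $P$ be the smooth static solution with $P(r_h)=1$. For $\ell=0$, $P=1$.

**Lemma 4.** Fix $\ell$. There is $\delta>0$ such that, for $2r_h\le r\le\delta/(1+|k|)$, $R_-$ does not vanish and

$$\frac{R_-'}{R_-}=\frac{P'}P+O(|k|),\qquad\frac{rP'}P=\ell+O\Big(\frac\varepsilon r+r^p\Big).\tag{13}$$

*Proof.* The function $n=rfP'/P$ obeys $rn'=L-n-n^2/f$ with $n(r_h)=0$. Hence $0\le n\le\ell$. For $\ell\ge1$ and $r\ge2r_h$, the difference $e=\ell-n$ satisfies

$$re'\le-2e+O(\varepsilon/r+r^p).$$

Integrating gives the second estimate.

Next, $r^2fP'=L\int_{r_h}^rP\le L(r-r_h)P$, so $n\lesssim f$ by (2). The function $H=rP$ therefore has $0\le rH'/H\lesssim1$, and so $1-H(r_h)^2/H^2\lesssim f$.

Put $u=Pw$ with $w(r_h)=1$. Equation (5) becomes

$$H^2fw'=2k\int_{r_h}^r(HH'w+H^2w')\,dr .$$

It follows that $\sup|w'|\lesssim|k|\,(1+r\sup|w'|)$, with suprema over $[r_h,r]$. For small $\delta$ this gives $w'=O(|k|)$ and $|w-1|\le1/2$. The first estimate follows from $R_-=e^{-kx}Pw$. ∎

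Let $k$ range over a compact subset of $\gamma<p$, and fix a small radius $r_*$. Normalize $R_-(r_*)=1$. Let $R_+=e^{k(x-x(r_*))}v/r$ be the outgoing solution with $v(r_c)=\kappa_c-k$. This choice cancels the pole at $k=\kappa_c$, so $R_+$ is nonzero and holomorphic in $k$.

With $Z_\pm=r^2fR_\pm'/R_\pm$, the QNMs are the zeros of the Wronskian

$$W_\varepsilon(k)=R_+\,(Z_--Z_+)\big|_{r_*}.$$

A frequency is called simple when this zero is simple.

On $[r_*,r_c]$ the equation depends analytically on $\varepsilon$, so $R_+$ converges as $\varepsilon\to0$. By (13), $Z_-(r_*)$ is bounded. Every limit of $R_-$ solves the zero-mass equation and has $rR'/R\to\ell$ at $r=0$, so it is the regular solution. By Montel's theorem,

$$W_\varepsilon\to W_0\quad\text{locally uniformly in }k .\tag{14}$$

The zero of $W_0$ at $k=\Gamma$ is simple. Otherwise, differentiating in $k$ would give a real $\tilde v$, admissible at both ends, with $\mathcal L_\Gamma\tilde v=-2v'$. Here $v$ is the mode with $g=g_*$. By (8) and (10),

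$$\tilde g=T_\Gamma\tilde g+2S_\Gamma g_* .$$

Take the least $C$ with $\tilde g+Cg_*\ge0$. Then $\tilde g+Cg_*=T_\Gamma(\tilde g+Cg_*)+2S_\Gamma g_*>0$ on $[0,1]$, a contradiction.

The monopole zero at $k=0$ is also simple. There $v=r$, and $\mathcal L_0\tilde v=-2$ gives $(\tilde v/r)'=-1/f$, which is singular at $r=1$.

### B. Large frequencies and multipoles

To find the gap we must also rule out slowly damped modes that escape to large $\ell$ or $|\alpha|$ as $\varepsilon\to0$.

**Lemma 5.** Fix $\gamma^*<p$. There is $N$ such that, for all sufficiently small $\varepsilon$, every QNM with $0\le\gamma\le\gamma^*$ has $\ell+|\alpha|\le N$.

*Proof.* Otherwise there is a sequence of modes with $\varepsilon\to0$, $\alpha\ge0$ and $\ell+\alpha\to\infty$. We pass to subsequences freely.

Near each horizon, $e^{-2\kappa|x|}$ is a holomorphic coordinate. This holds uniformly in $\varepsilon$ if $\varrho$ is used at $r_h$. Choose points $x_-<x_+$ with $r(x_-)-r_h$ a small fixed multiple of $\varepsilon$, and with $r_c-r(x_+)$ small and fixed. Put $y=e^{2\kappa_h(x-x_-)}$ on the left and $y=e^{-2\kappa_c(x-x_+)}$ on the right. Then

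$$V=\kappa^2\sum_{j\ge1}V_jy^j,\qquad|V_j|\lesssim(L+1)2^{-j},$$

and for large $L$ we have $V\asymp L\kappa^2y$ on $0<y\le1$. The mode has the expansions

$$\psi=e^{\pm kx}\sum_{n\ge0}b_ny^n,\qquad4n\Big(n-\frac k\kappa\Big)b_n=\sum_{j=1}^nV_jb_{n-j}.\tag{15}$$

**Case 1: $\ell$ is fixed and $\alpha\to\infty$.** When $\alpha\gg\kappa$, Eq. (15) gives $\sum n|b_n|\lesssim(\kappa/\alpha)|b_0|$. So we may take $v=1+O(1/\alpha)$ and $v_x=O(1/\alpha)$ at $x_+$. For $x_-\le x\le x_+$,

$$v(x)=v(x_+)+\frac{1-e^{2k(x_+-x)}}{2k}\,v_x(x_+)+\int_x^{x_+}\frac{e^{2k(x'-x)}-1}{2k}\,Vv\,dx' .$$

The exponentials are bounded, and $\int_x^{x_+}|V|\,dx'\lesssim1/r$. Wherever $\alpha r$ exceeds a fixed constant, it follows that $v=1+O(1/\alpha r)$ and $v_x=O(1/r)$. Hence

$$\psi_x/\psi=k+O(1/r).\tag{16}$$

There are three possibilities.

- If $\alpha\varepsilon\to\infty$, the left expansion gives $\psi_x/\psi=-k+o(1/\varepsilon)$ at $x_-$. This contradicts (16).
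- If $\alpha\varepsilon$ has a finite positive limit, rescale lengths by $\varepsilon$. Then $\psi$ tends to an ingoing wave of real frequency on the Hayward metric. Its conserved flux $\mathrm{Im}(\bar\psi\psi_x)$ is negative, which contradicts (16) at a large fixed $\varrho$.
- If $\alpha\varepsilon\to0$, rescale lengths by $1/\alpha$. Then (3) tends to the spherical Bessel equation, and (13) forces the limit of $R$ to be a multiple of $j_\ell(\alpha r)$. Its logarithmic derivative is real, which contradicts (16) at a large fixed $\alpha r$.

**The barrier for $\ell\to\infty$.** We have

$$\frac{rV_x}V=-2+(2-p)r^p+\frac{6\varrho^5}{(\varrho^3+q^3)^2}+O(1/L).$$

For large $\varrho$ this is at most $-p/2$. For bounded $\varrho$ it converges in $C^1$ to $-2+6\varrho^5/(\varrho^3+q^3)^2$. This limit equals $\varrho_HF'(\varrho_H)>0$ at $\varrho_H$. It has at most one critical point and tends to $-2$, so it has a single simple zero beyond $\varrho_H$.

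Thus $V$ has one maximum $x_0\in(x_-,x_+)$, and

$$-\mathrm{sgn}(x-x_0)\,V_x\asymp\frac{\chi V}r,\qquad\chi=\min\Big(1,\frac{|x-x_0|}\varepsilon\Big).\tag{17}$$

**Case 2: $\ell\to\infty$ and $\alpha$ is bounded.** Put $\zeta^2=V_1y$ and hold $\zeta$ fixed. Then $V/\kappa^2\to\zeta^2$. After normalization, (15) converges to the modified Bessel function $I_{-k/\kappa}(\zeta)$.

On the right, choose $\zeta$ large and fixed. Since the Bessel function grows like $e^\zeta/\sqrt\zeta$, we have $\mathrm{Re}(\bar\psi\psi_x)<0$ and $V>|k|^2$ there.

On the left, $k/\kappa_h\to0$. At $\zeta=1$ we have $\mathrm{Re}(\bar\psi\psi_x)>0$ and $V>|k|^2$.

By (17), $V>|k|^2$ between these two points. There

$$\partial_x\mathrm{Re}(\bar\psi\psi_x)=|\psi_x|^2+(V+\mathrm{Re}\,k^2)|\psi|^2>0,$$

which contradicts the two signs.

**Case 3: $\ell\to\infty$ and $\alpha\to\infty$.** The function $f$ is holomorphic and bounded on the disc of radius $r/4$ about each $r\in[r_h,r_c]$. The flow $dr/dx=f$ therefore exists for complex times up to a small multiple of $r$. Along it, $f$ changes by the bounded factor $\exp\int f'dx$. So $V$ is holomorphic and $O(V(x))$ on a disc of radius comparable to $r$ about each real $x$. For $x$ outside $[x_-,x_+]$, the series in $y$ gives $|V(x+is)|\lesssim V(x)$ for all real $s$.

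For a small constant $\theta_0$, use the contour

$$X(x)=x+is(x),\qquad s(x_0)=0,\qquad s_x=\theta:=\frac{2\theta_0\alpha^2}{\alpha^2+V(x)} .$$

Let $\sigma=|s|/r$. On $[x_-,x_+]$ we have $|x-x_0|\asymp\chi r$, so $\sigma\lesssim\theta_0\chi$. Outside this interval, $\chi\asymp1$ and (17) lets us use $V$ as the integration variable. Altogether,

$$\sigma\lesssim\theta_0\chi\,\big[1+\ln(1+\alpha^2/V)\big].\tag{18}$$

For small $\theta_0$ the contour stays in the domain of holomorphy. By (15), $\Psi=\psi(X)$ decays exponentially at both ends once $2\theta_0\alpha>\gamma$. Equation (4) then gives

$$\int\Big[\frac{|\Psi_x|^2}{1+i\theta}+(1+i\theta)\big(V(X)+k^2\big)|\Psi|^2\Big]dx=0 .$$

Multiply by $1-i\theta_0$ and take minus the imaginary part:

$$\int\Big[\frac{\theta+\theta_0}{1+\theta^2}|\Psi_x|^2+U|\Psi|^2\Big]dx=0,\tag{19}$$

$$U=(\theta-\theta_0)\big(\alpha^2-\gamma^2-\mathrm{Re}\,V(X)\big)-(1+\theta\theta_0)\big(\mathrm{Im}\,V(X)+2\alpha\gamma\big).$$

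We bound $U$ from below, using $\theta-\theta_0=\theta_0(\alpha^2-V)/(\alpha^2+V)$.

Where $V\le\theta_0^2\alpha^2$, we have $|V(X)|\lesssim\theta_0^2\alpha^2$. Hence $U\ge\theta_0\alpha^2/2-O(\alpha)$.

Where $V\ge\theta_0^2\alpha^2$, Eq. (18) gives $\sigma\lesssim\chi\theta_0\ln(1/\theta_0)$. Taylor's theorem and Cauchy's estimates give

$$\mathrm{Re}\,V(X)=V+O(\sigma^2V),\qquad\mathrm{Im}\,V(X)=sV_x+O(\sigma^3V).$$

By (17), $-sV_x\asymp\sigma\chi V$. For small $\theta_0$ this dominates the errors $\theta_0\sigma^2V$ and $\sigma^3V$. Fix such a $\theta_0$. Then, for some constant $C$,

$$U\ge\theta_0\frac{(\alpha^2-V)^2}{\alpha^2+V}+\frac{\sigma\chi V}C-C\alpha .$$

The first term is at least $\theta_0\alpha^2/6$ unless $\alpha^2/2\le V\le2\alpha^2$. In that range, $\theta\gtrsim\theta_0$ on an interval of length comparable to $\chi r$ between $x_0$ and $x$, so $\sigma\gtrsim\chi$. After enlarging $C$, we have everywhere

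$$U\ge\alpha^2\chi^2/C-C\alpha .$$

Let $d^{-2}=\min(\alpha^2,\alpha/\varepsilon)$. Then $\alpha^2\chi^2\ge d^{-2}$ for $|x-x_0|\ge d$. Poincaré's inequality on $|x-x_0|\le2d$ gives

$$\int\big(|\Psi_x|^2+\alpha^2\chi^2|\Psi|^2\big)\gtrsim d^{-2}\int|\Psi|^2 .$$

Now (19) implies $\min(\alpha,1/\varepsilon)\lesssim1$, which is false. ∎

We can now list the slow modes. Apply Lemma 5 with $\Gamma<\gamma^*<p$. It leaves finitely many multipoles and a compact set of frequencies, in which each $W_0$ has finitely many zeros. By Sect. IV, for small $\eta$ the only ones with $\gamma\le\Gamma+2\eta$ are $0$ and $\Gamma$.

By (14) and Hurwitz's theorem, each of these simple zeros attracts exactly one QNM, and there are no others with $\gamma\le\Gamma+\eta$. The one near $0$ is the constant. Each one near $\Gamma$ is real, by conjugation symmetry. This proves (b), and (a) up to the error term, which we obtain next.

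### C. Dependence on $c$ and $Q$

Let $\gamma(\varepsilon,q)$ be a slow mode. It is a simple zero, so it is smooth for $\varepsilon>0$. Let $R_0$ be the zero-mass mode, normalized by $R_0\sim r^\ell$ at $r=0$, and normalize the black hole mode by $R(r_*)=R_0(r_*)$. Define

$$\mathcal N=R_0^2\,\partial_k(Z_--Z_+)\quad\text{at }r=r_*,\ k=\Gamma,\ \varepsilon=0 .$$

We first show that

$$\mathcal N<0\quad(\ell=0),\qquad\mathcal N>0\quad(\ell=1).\tag{20}$$

For real $k<0$, Eq. (3) makes $R_-$ positive and increasing, and $R_+$ positive and decreasing. So $W_0>0$ there. Counting the simple zeros up to $\Gamma$ gives $W_0'(\Gamma)>0$ for $\ell=0$ and $W_0'(\Gamma)<0$ for $\ell=1$.

At $k=\Gamma$ we have $R_+=\beta R_0$ for some constant $\beta$, and $\mathcal N$ has the sign of $W_0'(\Gamma)/\beta$. The function $v$ belonging to $R_+$ is negative at $r=1$, where it equals $p/2-\Gamma$. The one belonging to $R_0$ is positive there. For $\ell=1$ this follows from (7). For $\ell=0$ we have $g(0)=-2\Gamma v'(0)<0$, and (6)–(7) give

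$$v(1)=\Big(\frac p{2\Gamma}-1\Big)\int_0^1sg\,ds>0 .$$

Thus $\beta<0$, which proves (20).

Next we vary the Riccati equation $Z'=L+k^2r^2/f-Z^2/(r^2f)$. For $\lambda=\varepsilon$ or $\lambda=q$,

$$(R^2\partial_\lambda Z)'=r^2\Big(R'^2-\frac{k^2R^2}{f^2}\Big)\partial_\lambda f,\qquad(R^2\partial_kZ)'=\frac{2kr^2R^2}f .\tag{21}$$

With $r_1=2r_h$, differentiating the condition $Z_-=Z_+$ gives

$$-(\mathcal N+o(1))\,\partial_\lambda\gamma=R^2\partial_\lambda Z_-\big|_{r_1}+\int_{r_1}^{r_*}r^2\Big(R'^2-\frac{\gamma^2R^2}{f^2}\Big)\partial_\lambda f\,dr-R^2\partial_\lambda Z_+\big|_{r_*}.\tag{22}$$

We estimate these terms with two facts.

First, (13) gives $|R|\lesssim r^\ell$ and $|R'|\lesssim1$ on $[r_1,r_*]$. It also gives $R(\varepsilon\varrho)/\varepsilon^\ell\to P_H(\varrho)$, where $P_H$ is the smooth static Hayward solution with $P_H\sim\varrho^\ell$ at infinity.

Second, near $r_1$ the ratio $Z_-/\varepsilon$ is a smooth function of $(\varrho,q,\varepsilon^p,\varepsilon k)$. For $\ell=0$, expanding (5) in $k$ gives $Z_-=-kr_h^2+O(\varepsilon^3)$, and this expansion may be differentiated in $q$.

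**Dependence on $c$.** Take $\lambda=\varepsilon$, so that $|\partial_\varepsilon f|\lesssim1/r$. The first term in (22) is $O(\varepsilon)$ and the other two are bounded. Hence $\partial_\varepsilon\gamma=O(1)$ and $\gamma=\Gamma+O(\varepsilon)$, which completes (a).

The physical rate is $c^{1/p}\gamma$. Its derivative in $c$ is a positive multiple of $\gamma+\varepsilon\,\partial_\varepsilon\gamma$, which is positive.

Dominated convergence in (22) also gives $\partial_\varepsilon\gamma\to\mathcal I/\mathcal N$, with

$$\mathcal N=2\Gamma\;\mathrm{f.p.}\!\int_0^1\frac{r^2R_0^2}f\,dr,\qquad\mathcal I=2\;\mathrm{f.p.}\!\int_0^1r\Big(R_0'^2-\frac{\Gamma^2R_0^2}{f^2}\Big)dr .$$

Here f.p. denotes the Hadamard finite part at $r=1$. It arises by integrating (21) for $R_+$ from $r_*$ to $1$ when $\mathrm{Re}\,k$ is sufficiently negative, and then continuing analytically to $k=\Gamma$. There is no pole there because $1<2\Gamma/p<2$.

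For $p=1$ the finite parts of $\int_0^1r^n(1-r)^{-5/2}dr$ are the Beta values $\frac43,\frac{16}3,\frac{32}3,\frac{256}{15}$ for $n=1,2,3,4$. They give:

| $\ell$ | $R_0$ | $\mathcal N$ | $\mathcal I$ | $\mathcal I/\mathcal N$ |
|---|---|---|---|---|
| 0 | $(1-\frac34r)(1-r)^{-3/4}$ | $-8/5$ | $3/2$ | $-15/16$ |
| 1 | $r(1-r)^{-3/4}$ | $128/5$ | $8$ | $5/16$ |

This proves (c).

**Dependence on $Q$.** Take $\lambda=q>0$. Then $0<\partial_qf\lesssim\varepsilon^4/r^4$ and $\partial_q\varrho_H<0$. The last term in (22) is $O(\varepsilon^4)$.

For $\ell=0$ the integral is $O(\varepsilon^3)$, so the first term dominates:

$$\partial_q\gamma=\frac{\Gamma}{\mathcal N}\,\varepsilon^2\,\partial_q(\varrho_H^2)\,(1+o(1))>0 .\tag{23}$$

For $\ell=1$ the first two terms are both of order $\varepsilon^3$. Rewrite the first by integrating the static version of (21) from $\varrho_H$ to $2\varrho_H$. At the horizon the static $Z$ vanishes and has slope $L=2$, so its $q$-derivative there is $-2\,\partial_q\varrho_H$. Hence

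$$\partial_q\gamma=-\frac{\varepsilon^3}{\mathcal N}\left[\int_{\varrho_H}^\infty\varrho^2P_H'^2\,\partial_qF\,d\varrho-2P_H(\varrho_H)^2\,\partial_q\varrho_H\right](1+o(1))<0 .\tag{24}$$

The signs follow from (20). This proves (d) and completes the proof of the Theorem. ∎

## VI. Summary and Conclusion

Massless scalar perturbations of this black hole have no growing modes for any $c$. For small $c$ their spectral gap is set by a non-oscillating mode on the scale of the cosmological horizon. The slowest multipole changes from $\ell=1$ to $\ell=0$ at $\omega_q=-2/3$. The limiting ratio of the gap to $\kappa_c$ takes its maximum value, $3/2$, at the same point.

For $\omega_q=-2/3$, the value used in the tables of [5], the gap $\gamma$ satisfies

$$\gamma=\tfrac34c-\tfrac{15}{16}Mc^2+o(Mc^2),\qquad\frac{\partial\gamma}{\partial Q}=-\tfrac{15}{32}\,c^3\,\frac{\partial(r_h^2)}{\partial Q}\,(1+o(1)),$$

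the second formula holding for $Q>0$. The gap increases with both $c$ and $Q$, opposite to the trends of the oscillating modes in [5]. Those modes describe the ringing, but they are not the slowest. At $M=1$ and $c=10^{-3}$ the asymptotic formula gives $7.5\times10^{-4}$, while the tabulated damping rates are about $0.09$.

The Theorem concerns the mode spectrum of a test field. We have not computed $\varepsilon_0$, so the numerical comparison above is only indicative. It remains open to find the value of $c$ at which an oscillating mode becomes the slowest, and to treat the approach to extremal charge.
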